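\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{qst}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{re}[theorem]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Split}{Split}

\title{On existence over a predicate without ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Usvyatsov: if a countable theory $T$ is
fully stable over a model $N$ of the theory of a predicate $P$, then over every
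complete set with $P$-part $N$ there is a locally constructible model of $T$
with the same $P$-part. The rank of Pillay and Shelah, and the theory attached
to it, are replaced by one diagonal argument. The proof uses only elementary
model theory, and makes no use of stable embeddedness or quantifier
elimination.
\end{abstract}

\section{Introduction}

\subsection{Motivation and Summary}

Fix a countable complete theory $T$ and a unary predicate $P$. Given a subset
$A$ of a model of $T$, one would like to find a model $M \supseteq A$ in which
$P$ has no new elements. This requires $A$ to be \emph{complete}: a formula
over $A$ with a solution in $P$ must have one in $P \cap A$. Usvyatsov
\cite[Theorem 7.6]{Usv25} showed that completeness is also sufficient, provided
that all complete sets with the same $P$-part as $A$ are \emph{stable over
$P$}. His model $M$ is locally constructible over $A$ and has cardinality at
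most $|A|+\aleph_0$. We reprove this statement in full (Theorem \ref{th:main}).

Stability over $P$ is defined by counting types, whereas the construction of
$M$ needs locally isolated types. In \cite{Usv25} the passage from one to the
other has three layers:
\begin{enumerate}
\item a rank $R(p,\Delta_1,\Delta_2,\lambda)$, defined by different clauses at
even and odd stages, together with the theorem, quoted from \cite{PS85,SU19},
that stability makes suitable instances of it finite (section 3 there);
\item uniform definitions of types over $P$, and descriptions of completeness
in terms of them (section 4);
\item extensions of minimal rank, and a proof that the minimal rank is even
(section 5).
\end{enumerate}

All three layers, including the quoted theorem, are replaced here by
Proposition \ref{pr:decide}. Its idea is as follows. Suppose that every
consistent strengthening of a formula $\theta$ can be split by an instance of a
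formula $\psi$. This is a first order property of the parameter set, so it
survives in a large elementary extension. Over that extension, stability gives
a short list of all the types that do not enlarge $P$. We then build one more
such type, using a split to disagree with each entry of the list. No rank is
needed to guide the construction, since \emph{every} consistent choice can be
split again.

\subsection{Background}

For countable stable theories the existence theorem goes back to Lachlan
\cite{Lac72}; see \cite[Chapter IV]{She90} for local isolation in that setting.
Complete sets, stability over $P$ and the rank were studied by Pillay and
Shelah \cite{PS85}, and later by Shelah and Usvyatsov \cite{SU19}. The sequel
\cite{Usv26} to \cite{Usv25}, which constructs $\lambda$-saturated models,
again relies on the rank and the parity argument. Existence theorems under
other hypotheses appear in \cite{SU25}, and in work of Bays, Kaplan and Simon
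reported in \cite{Pil26,Usv26}. We know of no earlier proof of Usvyatsov's
theorem that avoids the rank.

The closest precedent for our argument is due to Pillay
\cite[Proposition 2.8]{Pil26}. He works under the more restrictive hypothesis
of full $\omega$-stability over $P$, and shows without ranks that isolated
types are dense: otherwise a binary tree yields continuum many of the relevant
types over a countable complete set. Stability allows that many types over a
countable set, so his argument leaves the following question.

\begin{qst}\label{qst:direct}
Can the density of locally isolated types over a stable set be obtained
directly from the bound on the number of types?
\end{qst}

Our contribution is a positive answer. Several of the ingredients are borrowed.
The alternation between splitting a type and supplying witnesses in $P$
underlies both the rank of \cite{PS85} and Pillay's tree. Transfinite
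constructions in saturated or special models, driven by a failure of local
definability, are in the tradition of the Chang--Makkai theorem and of Reyes
\cite{Rey70}; see \cite[Chapter 5]{CK90}. Lemma \ref{lem:star} is
\cite[Lemma 6.3]{Usv25}, and our proof of it is the local form of the argument
for isolated types in \cite[Remark 2.5]{Pil26}. The assembly of the model in
section 5 is the classical one, also used in \cite{Usv25}.

Section 2 fixes the definitions, and section 3 contains the diagonal argument.
Section 4 treats local isolation. The theorem is deduced in section 5.

\section{The setting}

\subsection{Conventions}

\begin{conv}
Throughout, $T$ is a complete theory in a countable language without function
symbols, $\cC$ is its monster model, and $P$ is a unary predicate with $P^\cC$
infinite. Sets are small subsets of $\cC$, models are elementary submodels of
$\cC$, and truth, consistency and $\vdash$ refer to $\cC$. We put
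$P^A = A \cap P^\cC$. The notation $A \equiv B$ means that $A$ and $B$, regarded
as substructures of $\cC$, are elementarily equivalent. Tuples are finite, and
$x$ is a single variable.
\end{conv}

The standing hypothesis of \cite{Usv25} further requires that $P$ be stably
embedded and that $T$ eliminate quantifiers. We do not impose it. Besides
compactness, elementary chains and the Tarski--Vaught test, the proof of the
theorem uses one textbook result.

\begin{fact}[{\cite[Lemma 5.1.4]{CK90}}]\label{fact:sat}
Let $\kappa$ be an infinite cardinal. An infinite structure of cardinality at
most $2^\kappa$, in a countable language, has a $\kappa^+$-saturated elementary
extension of cardinality $2^\kappa$.
\end{fact}

\subsection{Existence, completeness, and stability}

The following notions are those of \cite{Usv25}.

\begin{de}
Let $B$ be a set.
\begin{enumerate}
\item $B$ has the \emph{existence property} if some model $M \supseteq B$
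satisfies $P^M = P^B$.
\item $B$ is \emph{complete} if each formula $\varphi(\bar z)$ over $B$ that is
satisfied by a tuple from $P^\cC$ is satisfied by a tuple from $P^B$.
\item For complete $B$, the set $S_*(B)$ consists of the types $\tp(\bar c/B)$
such that $B \cup \bar c$ is complete and $P^{B \cup \bar c} = P^B$.
\item $B$ is \emph{stable} (over $P$) if it is complete and
$|S_*(D)| \le |D|^{\aleph_0}$ for every complete $D \equiv B$.
\end{enumerate}
\end{de}

A formula has finitely many parameters, so the union of a chain of complete
sets is complete. Membership in $S_*(B)$ will be checked as follows.

\begin{obs}\label{obs:witness}
Let $B$ be complete and $c \in \cC$. Suppose that for each formula
$\varphi(x,\bar z)$ over $B$ with
$\models (\exists \bar z \in P)\,\varphi(c,\bar z)$ there is
$\bar d \subseteq P^B$ with $\models \varphi(c,\bar d)$. Then
$\tp(c/B) \in S_*(B)$.
\end{obs}

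\begin{proof}
Every formula over $B \cup \{c\}$ has the form $\varphi(c,\bar z)$ with
$\varphi$ over $B$, so $B \cup \{c\}$ is complete. If $c \in P^\cC$, the
assumption applied to $x = z$ gives $c \in P^B$.
\end{proof}

\section{Stability and diagonalization}

\begin{de}
Let $\psi(x,\bar y)$ be a formula without parameters. A formula $\chi(x)$
\emph{decides $\psi$ over $B$} if for each $\bar b \subseteq B$ either
$\chi(x) \vdash \psi(x,\bar b)$ or $\chi(x) \vdash \neg\psi(x,\bar b)$.
\end{de}

\begin{pr}\label{pr:decide}
Let $B$ be stable, $\theta(x)$ a consistent formula over $B$, and
$\psi(x,\bar y)$ a formula without parameters. Then some consistent formula
over $B$ implies $\theta$ and decides $\psi$ over $B$.
\end{pr}

\begin{proof}
For a formula $\chi(x)$, let $\Split_\chi(\bar y)$ be the formula
\[
\exists x\,\bigl(\chi(x) \wedge \psi(x,\bar y)\bigr) \ \wedge\
\exists x\,\bigl(\chi(x) \wedge \neg\psi(x,\bar y)\bigr).
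\]
Suppose that the conclusion fails. Then the following hold for $X = B$:
\begin{itemize}
\item[(a)] $X$ is complete;
\item[(b)] if $\chi(x)$ is a consistent formula over $X$ that implies $\theta$,
then $\Split_\chi(\bar y)$ has a solution in $X$.
\end{itemize}
Fix a model $M \supseteq B$, and let $(M,B)$ be its expansion by a predicate
for $B$. Both (a) and (b) are schemes of first order statements about this
pair, using the parameters of $\theta$: there is one statement for each
parameter-free formula, with the variables for its parameters quantified over
the new predicate. So they pass to elementary extensions of $(M,B)$.

\medskip\noindent\emph{The extension.}
Let $\lambda > |M|$ be a strong limit cardinal of uncountable cofinality, such
as $\beth_{\omega_1}(|M|)$. Countable subsets of $\lambda$ are bounded, so
$\lambda^{\aleph_0} = \lambda$. For $\alpha < \lambda$ put
$\kappa_\alpha = |M| + |\alpha|$. By Fact \ref{fact:sat}, choose recursively
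$(M_\alpha,B_\alpha)$ to be a $\kappa_\alpha^+$-saturated elementary extension,
of cardinality $2^{\kappa_\alpha}$, of the union of $(M,B)$ and the earlier
pairs. Let $(M^*,D)$ be the union of this chain. After an embedding over $M$ we
may assume $M^* \prec \cC$. Each $B_\alpha$ satisfies (a) and (b), and by
saturation:
\begin{itemize}
\item[(c)] a set of at most $\kappa_\alpha$ formulas over $B_\alpha$, in
finitely many variables, that is finitely satisfiable in $B_\alpha$ is realized
in $B_\alpha$.
\end{itemize}

Since $(M,B) \prec (M^*,D)$, the set $D$ is complete and $D \equiv B$. Also
$|D| \le \lambda$, so stability gives $|S_*(D)| \le \lambda$. List the
$1$-types in $S_*(D)$ as $\langle p_\alpha : \alpha < \lambda\rangle$, allowing
repetitions. List the formulas $\varphi(x,\bar z)$ over $D$, for all finite
$\bar z$, as $\langle \varphi_\alpha : \alpha < \lambda\rangle$, with each one
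occurring $\lambda$ times.

\medskip\noindent\emph{The diagonal type.}
We build an increasing chain of consistent sets of formulas $q_\alpha(x)$, for
$\alpha \le \lambda$. Start with $q_0 = \{\theta\}$ and take unions at limits.
Stage $\alpha < \lambda$ will add at most two formulas, both over $B_\alpha$.
Thus $q_\alpha$ is over $B_\alpha$ and $|q_\alpha| \le \kappa_\alpha$. The stage
has two steps.

\smallskip\noindent\emph{Step 1: disagree with $p_\alpha$.}
Consider the formulas $\Split_\chi(\bar y)$, for $\chi$ a finite conjunction
from $q_\alpha$. Any finitely many of them have a common solution in
$B_\alpha$: apply (b) to the conjunction of $\theta$ with the $\chi$ involved.
By (c), some $\bar b \subseteq B_\alpha$ satisfies them all. By compactness,
each of $\psi(x,\bar b)$ and $\neg\psi(x,\bar b)$ is consistent with
$q_\alpha$. Add the one that is not in $p_\alpha$, and call the result $q$.

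\smallskip\noindent\emph{Step 2: supply a witness for $\varphi_\alpha$.}
If $\varphi_\alpha$ is not over $B_\alpha$, or if
$(\exists \bar z \in P)\,\varphi_\alpha(x,\bar z)$ is inconsistent with $q$,
put $q_{\alpha+1} = q$. Otherwise consider the formulas
\[
\bar z \subseteq P \ \wedge\
\exists x\,\bigl(\chi(x) \wedge \varphi_\alpha(x,\bar z)\bigr),
\]
for $\chi$ a finite conjunction from $q$. They have a common solution in
$P^\cC$, so by (a) they are finitely satisfiable in $B_\alpha$. By (c), some
$\bar d \subseteq P^{B_\alpha}$ satisfies them all. Put
$q_{\alpha+1} = q \cup \{\varphi_\alpha(x,\bar d)\}$, which is consistent by
compactness.

\medskip\noindent\emph{The contradiction.}
Let $c$ realize $q_\lambda$. Suppose that $\varphi$ is over $D$ and
$\models (\exists \bar z \in P)\,\varphi(c,\bar z)$. Choose $\alpha$ with
$\varphi_\alpha = \varphi$, so large that $\varphi$ is over $B_\alpha$. The
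element $c$ shows that the consistency condition in Step 2 held at this stage,
so $\models \varphi(c,\bar d)$ for some $\bar d \subseteq P^D$. Hence
$\tp(c/D) \in S_*(D)$ by Observation \ref{obs:witness}. But by Step 1,
$\tp(c/D)$ differs from every $p_\alpha$.
\end{proof}

\section{Local isolation}

\begin{de}
\begin{enumerate}
\item A complete type $p(x)$ over $B$ is \emph{locally isolated} if each
parameter-free formula $\psi(x,\bar y)$ is decided over $B$ by some member of
$p$. It is \emph{$\aleph_1$-isolated} if it is implied by countably many of its
members.
\item A model $M$ is \emph{locally constructible} over $A$ if it can be written
as $A \cup \{c_i : i < \gamma\}$, for an ordinal $\gamma$, with each
$\tp(c_i/A \cup \{c_j : j<i\})$ locally isolated. Using $\aleph_1$-isolated
types instead gives the notion of an \emph{$\aleph_1$-constructible} model.
\end{enumerate}
\end{de}

As the language is countable, locally isolated types are $\aleph_1$-isolated.

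\begin{lem}\label{lem:star}
If $B$ is complete and $\tp(c/B)$ is locally isolated, then
$\tp(c/B) \in S_*(B)$.
\end{lem}

\begin{proof}
Suppose $\models (\exists \bar z \in P)\,\varphi(c,\bar b,\bar z)$, where
$\bar b \subseteq B$ and $\varphi$ has no other parameters. Let
$\chi \in \tp(c/B)$ decide $\varphi(x;\bar y\bar z)$ over $B$. The formula
$\exists x\,(\chi(x) \wedge \varphi(x,\bar b,\bar z))$ has a solution in
$P^\cC$, hence a solution $\bar d \subseteq P^B$. So $\chi$ is consistent with
$\varphi(x,\bar b,\bar d)$, and therefore implies it. Thus
$\models \varphi(c,\bar b,\bar d)$, and Observation \ref{obs:witness} applies.
\end{proof}

\section{The existence property}

We first answer Question \ref{qst:direct}.

\begin{lem}\label{lem:dense}
If $B$ is stable, then every consistent formula $\theta(x)$ over $B$ has a
solution $c$ with $\tp(c/B)$ locally isolated.
\end{lem}

\begin{proof}
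Enumerate the parameter-free formulas as $\psi_n(x,\bar y_n)$, for $n<\omega$.
Put $\theta_0 = \theta$. By Proposition \ref{pr:decide}, choose a consistent
$\theta_{n+1}$ over $B$ that implies $\theta_n$ and decides $\psi_n$ over $B$.
By compactness some $c$ satisfies every $\theta_n$, and its type over $B$ is
locally isolated.
\end{proof}

\begin{de}
Let $T^P$ be the theory of the substructure $P^\cC$. For $N \models T^P$, the
theory $T$ is \emph{fully stable over $N$} if all complete sets with $P$-part
$N$ are stable. It is \emph{fully stable over $P$} if all complete sets are
stable.
\end{de}

\begin{theorem}[{Usvyatsov \cite[Theorem 7.6]{Usv25}}]\label{th:main}
Suppose that the countable theory $T$ is fully stable over $N \models T^P$, and
that $A$ is complete with $P^A = N$. Then there is a model $M \supseteq A$ such
that:
\begin{enumerate}
\item $P^M = N$ and $|M| \le |A| + \aleph_0$;
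\item $M$ is locally constructible, and so $\aleph_1$-constructible, over $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\kappa = |A| + \aleph_0$. We choose elements $c_i$, for
$i < \kappa\cdot\omega$, in $\omega$ blocks of length $\kappa$. Write
$A_i = A \cup \{c_j : j<i\}$. We keep each $A_i$ complete with $P$-part $N$.
This holds for $i=0$ and is preserved at limits.

At the start of block $n$, list the consistent formulas in $x$ over
$A_{\kappa\cdot n}$ as $\theta_i$, for
$\kappa\cdot n \le i < \kappa\cdot(n+1)$. At step $i$ the set $A_i$ is stable,
by full stability over $N$. Lemma \ref{lem:dense} gives a solution $c_i$ of
$\theta_i$ with $\tp(c_i/A_i)$ locally isolated. By Lemma \ref{lem:star},
$A_{i+1}$ is complete with $P$-part $N$.

Let $M = A_{\kappa\cdot\omega}$. A consistent formula in $x$ over $M$ is over
some $A_{\kappa\cdot n}$, so it receives a solution during block $n$. Hence
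$M \prec \cC$ by the Tarski--Vaught test. Clauses (i) and (ii) hold by
construction.
\end{proof}

\begin{co}\label{co:gaifman}
If $T$ is fully stable over $P$, then every complete set has the existence
property. If $T$ also eliminates quantifiers, as is assumed in \cite{Usv25},
then every model of $T^P$ is the $P$-part of a model of $T$ (the Gaifman
property).
\end{co}

\begin{proof}
If $A$ is complete, then $P^A \prec P^\cC$ by the Tarski--Vaught test, and
Theorem \ref{th:main} applies with $N = P^A$. For the second assertion,
identify $N \models T^P$ with an elementary substructure of $P^\cC$. A
quantifier-free formula over $N$ with a solution in $P^\cC$ has one in $N$. By
quantifier elimination $N$ is complete, so it has the existence property.
\end{proof}

\begin{re}
A countable stable theory has at most $|D|^{\aleph_0}$ types over any infinite
set $D$, so it is fully stable over $P$. Lachlan's existence theorem
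\cite{Lac72} is therefore a case of the first assertion of Corollary
\ref{co:gaifman}, with no need to Morleyize.
\end{re}

\begin{re}
Condition (b) in the proof of Proposition \ref{pr:decide} is first order
because $\theta$ is a single formula. This is all that Theorem \ref{th:main}
requires. We do not claim to replace the rank in its other applications, such
as the definability of types in \cite{PS85,SU19} or the extension of infinite
partial types in \cite{Usv26}.
\end{re}

\begin{thebibliography}{Usv26}

\bibitem[CK90]{CK90}
C.~C. Chang and H.~J. Keisler.
\emph{Model Theory}. Third edition, North-Holland, 1990.

\bibitem[Lac72]{Lac72}
A.~H. Lachlan.
A property of stable theories.
\emph{Fund. Math.} 77 (1972), 9--20.

\bibitem[Pil26]{Pil26}
A.~Pillay.
Remarks on relative categoricity.
arXiv:2602.05866, 2026.

\bibitem[PS85]{PS85}
A.~Pillay and S.~Shelah.
Classification theory over a predicate I.
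\emph{Notre Dame J. Formal Logic} 26 (1985), 361--376.

\bibitem[Rey70]{Rey70}
G.~E. Reyes.
Local definability theory.
\emph{Ann. Math. Logic} 1 (1970), 95--137.

\bibitem[She90]{She90}
S.~Shelah.
\emph{Classification Theory and the Number of Nonisomorphic Models}.
Second edition, North-Holland, 1990.

\bibitem[SU19]{SU19}
S.~Shelah and A.~Usvyatsov.
Classification over a predicate -- the general case. Part I -- structure theory.
arXiv:1910.10811, 2019.

\bibitem[SU25]{SU25}
S.~Shelah and A.~Usvyatsov.
Stable amalgamation over a predicate and the Gaifman property.
arXiv:2507.12631, 2025.

\bibitem[Usv25]{Usv25}
A.~Usvyatsov.
On the existence property over a predicate.
arXiv:2502.20236, 2025.

\bibitem[Usv26]{Usv26}
A.~Usvyatsov.
On $\lambda$-existence over a predicate.
arXiv:2605.04934, 2026.

\end{thebibliography}

\end{document}
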